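\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Min}{\mathrm{Min}}

\begin{document}

\title[Systolic and biautomatic Artin groups]{Balanced Artin groups are systolic, sufficiently large ones are biautomatic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Osajda showed that Artin groups of almost large type are systolic, and hence biautomatic. We extend both statements. We prove systolicity under a weaker hypothesis, expressed by a colouring of the defining graph, and show that this hypothesis is necessary in a class containing all right-angled Artin groups. In particular, some two-dimensional Artin groups are not systolic. Biautomaticity holds more widely: every Artin group of sufficiently large type has a biautomatic structure consisting of geodesic words in the standard generators.
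\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and the Main Theorem}
Throughout, $\Gamma$ is a finite simple graph with vertex set $S$, whose edges $ab$ carry integer labels $m_{ab}\geqslant 2$. The \emph{Artin group} $A_\Gamma$ is generated by $S$, with one relation $aba\cdots=bab\cdots$ for each edge, both sides having length $m_{ab}$. By a \emph{triangle} or a \emph{square} we mean an embedded cycle in $\Gamma$ of length three or four.

Some Artin groups have no geometric action on a CAT(0) space, according to the recent preprint \cite{OAI}. This adds interest to the question of which Artin groups have which kind of non-positive curvature. Two combinatorial notions concern us here: systolicity, and the weaker property of biautomaticity. The closest earlier results are the following.
\begin{enumerate}
\item $A_\Gamma$ is of \emph{almost large type} if no triangle has a label $2$ and no square has three or more labels $2$. Huang and Osajda \cite{HO20} proved that these groups are systolic. See \cite{BM,Soe} for other systolic structures on some of them.
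\item Right-angled Artin groups with bipartite $\Gamma$ are systolic, by Elsner and Przytycki \cite{EP}.
\item Two-dimensional Artin groups are metrically systolic \cite{HO19}. That paper does not obtain biautomaticity.
\item $A_\Gamma$ is of \emph{sufficiently large type} if in each triangle either all labels are $2$ or none is. Holt and Rees \cite{HR12,HR13} proved that these groups are shortlex automatic, but their structures are in general not biautomatic \cite{HR18}.
\item Artin groups of type FC are biautomatic \cite{HO21}, as are further families obtained from Garside structures \cite{HH}.
\end{enumerate}

A \emph{colouring} of $\Gamma$ makes each vertex white or black, in such a way that the two ends of every edge with an odd label have the same colour. An edge is then \emph{white}, \emph{black} or \emph{mixed}, according to its ends. Its \emph{weight} is
\[
w(e)=\begin{cases}
4&\text{if $e$ is white and its label is at least $3$},\\
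3&\text{if $e$ is mixed},\\
2&\text{otherwise}.
\end{cases}
\]
We call $\Gamma$, and $A_\Gamma$, \emph{balanced} if for some colouring every triangle and every square has total weight at least $12$. The three parts of our result are proved as Theorems~\ref{t:systolic}, \ref{t:obstruction} and \ref{t:biaut}.

\begin{maintheorem}\
\begin{enumerate}
\item Every balanced Artin group is systolic.
\item Suppose that all edges lying on triangles or squares of $\Gamma$ are labelled $2$. Then $A_\Gamma$ is systolic if and only if it is balanced.
\item Every Artin group of sufficiently large type is biautomatic, with a language of geodesic words over $S\cup S^{-1}$.
\end{enumerate}
\end{maintheorem}

The all-white colouring satisfies the weight condition exactly when $A_\Gamma$ is of almost large type, so (1) contains the theorem of \cite{HO20}. We have strict inclusions
\[
\text{almost large type}\ \subsetneq\ \text{balanced}\ \subsetneq\ \text{sufficiently large type}.
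\]
By (2), some condition on squares is needed for systolicity, even when there are no triangles. By (3), none is needed for biautomaticity, and the groups may have any dimension. For labels at least four, a geodesic biautomatic structure over $S\cup S^{-1}$ is due to Peifer \cite{Pei}. We have not found one in the literature for all large-type groups.

We do not treat triangles in which some but not all labels are $2$. Thus we neither classify all systolic Artin groups nor prove that all two-dimensional ones are biautomatic.

\subsection{Comments on the proof}
The equilaterally triangulated plane has two kinds of axes of symmetry: those parallel to edges and those perpendicular to edges. In \cite{HO20} every standard generator translates along an axis of the first kind. We let the black generators translate along axes of the second kind, which makes right angles available. For products of trees, the use of both kinds of direction goes back to \cite{EP}. We glue blocks of Huang--Osajda to subdivided blocks of Brady--McCammond \cite{BM}, and then exchange each edge of length $\sqrt3$ for a transverse simplex (Sections~\ref{s:blocks} and \ref{s:complex}).

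For the converse (Section~\ref{s:obstruction}) we show that in any systolic group an element commuting with a non-abelian free group translates along one of the two kinds of axes, and that the two factors of $F_2\times F_2$ use different kinds. As for the non-systolic square complex group of \cite{EP}, the starting point is Elsner's flat torus theorem.

Part (3) is proved in the standard Cayley graph (Sections~\ref{s:dihedral}--\ref{s:biaut}). We show that geodesic intervals are lattices, and we travel towards a target by repeatedly moving to the join of all available first steps. This imitates the normal cube paths of Niblo--Reeves \cite{NR} and the language used by Munro--Osajda--Przytycki \cite{MOP} for two-dimensional Coxeter groups, except that our steps have unbounded length. Deducing fellow travelling from interlacing is an idea we take from Osajda--Przytycki \cite{OP25}. We rely on the work of Holt and Rees on geodesics, and our Lemma~\ref{l:ladder} is a geometric form of their reducing sequences.

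\subsection{Consequences of the Main Theorem}

\begin{cor}\
\begin{enumerate}
\item A right-angled Artin group $A_\Gamma$ is systolic if and only if $\Gamma$ has no triangles and the union of its squares is bipartite.
\item There is a two-dimensional Artin group that is not systolic.
\item If $\Gamma$ is bipartite and all labels are even, then $A_\Gamma$ is systolic.
\item Finitely presented subgroups of balanced Artin groups are systolic, hence biautomatic.
\item An Artin group of sufficiently large type has solvable conjugacy problem, its centralizers are biautomatic, and its polycyclic subgroups are virtually abelian.
\end{enumerate}
\end{cor}

When all labels are $2$, the weight condition says that there are no triangles and that all edges of squares are mixed. This gives (1). For (2), apply (1) to the $1$-skeleton of a pentagonal prism. So the theorem of \cite{HO19} cannot be upgraded from metric systolicity to systolicity. For (3), make every edge mixed. Item (4) follows from \cite{HMP,JS}, and (5) from \cite{GS}.

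\section{Systolic groups, biautomatic groups and Cayley graphs}

A simplicial complex is \emph{$6$-large} if it is flag and each embedded cycle of length $4$ or $5$ has a diagonal. It is \emph{systolic} if it is connected and simply connected and all vertex links are $6$-large. Such a complex is itself flag \cite{JS}. A group is \emph{systolic} if it acts geometrically on a systolic complex.

A \emph{letter} is an element $s^{\pm1}$ with $s\in S$, and its \emph{name} is $s$. A \emph{syllable} of a word is a maximal subword using one name. We write $d$ for the metric on the Cayley graph of $(A_\Gamma,S)$, which is bipartite. A set of geodesic words is a \emph{biautomatic structure} if it is a regular language, represents every element, and any two paths labelled by its words synchronously fellow travel, with a uniform constant, whenever their initial vertices and their terminal vertices are at distance at most $1$. Since the paths are geodesics, it suffices to bound their Hausdorff distance. We call two paths \emph{close} if their Hausdorff distance is bounded by a constant depending only on $\Gamma$.

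\begin{theorem}[\cite{vdL}, \cite{CP}]\label{t:parabolic}
For $T\subseteq S$, the subgroup $A_T=\langle T\rangle$ is the Artin group of the full subgraph on $T$, and $A_T\cap A_{T'}=A_{T\cap T'}$. Every geodesic word for an element of $A_T$ uses only names from $T$.
\end{theorem}

A \emph{line} is a coset $g\langle s\rangle$ with $s\in S$. A \emph{residue} is a coset $gA_e$, where $e$ is an edge of $\Gamma$. It is \emph{large} if the label of $e$ is at least $3$. We regard lines and residues as convex subgraphs of the Cayley graph. Two distinct residues meet in a line, in a vertex, or not at all.

\section{The blocks for $2$-generated groups}\label{s:blocks}

Fix a colouring of $\Gamma$ and an edge $e=ab$ with label $m$. We define a simply connected complex $B_e$, the \emph{block}, on which $A_e$ acts geometrically and which contains the Cayley graph of $A_e$ equivariantly. The vertices of this graph are called \emph{real}.

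Edges of $B_e$ will be \emph{short}, of length $1$, or \emph{long}, of length $\sqrt3$. Each triangle will be either \emph{regular}, with three short sides, or \emph{obtuse}, with two short sides meeting at its \emph{apex} and one long side. We measure angles in units of $\pi/6$, so these triangles have angles $2,2,2$ and $4,1,1$. This gives a path metric $\angle$ on the $1$-skeleton of each vertex link. In the link of a real vertex $v$, we write $s^\pm$ for the direction of the edge to $vs^{\pm1}$.

If $w(e)=4$, we take for $B_e$ the following complex, with all edges short.

\begin{theorem}[{\cite[Sections 3--5]{HO20}}]\label{t:HO}
For $m\geqslant3$, the group $A_e$ acts geometrically on a systolic complex that contains its Cayley graph equivariantly as a full subcomplex. In the link of a real vertex, each of $a^+,a^-$ is at combinatorial distance $2$ from each of $b^+,b^-$. The distances from $a^+$ to $a^-$ and from $b^+$ to $b^-$ are $3$.
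\end{theorem}

If $w(e)\leqslant3$, we start from the presentation used in \cite{BM},
\[
A_e=\langle x,\ a_i\ (i\in\Z/m)\mid a_ia_{i+1}=x\rangle,\qquad a_1=a,\quad a_2=b.
\]
Its Cayley complex is made of triangles. The link of a vertex consists of $m$ \emph{meridians} $x^+,a_{i+1}^+,a_i^-,x^-$, disjoint except at $x^\pm$. We obtain $B_e$ by metrizing and subdividing this complex.
\begin{itemize}
\item If $e$ is white, so that $m=2$, all triangles are regular.
\item If $e$ is black, all triangles are equilateral with long sides. We cone each from its centre into three obtuse triangles.
\item If $e$ is mixed, then $m$ is even, and we choose notation with $a$ white. The $a_i$-edges are short for odd $i$ and long for even $i$, and the $x$-edges have length $2$. Each triangle is right-angled. We cut it along the median to the hypotenuse into a regular triangle and an obtuse triangle.
\end{itemize}
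In all cases an edge of the standard Cayley graph is long exactly when its name is black. Both ends of a long edge are real, and it lies in at least two obtuse triangles. For $w(e)\leqslant3$ the apexes are exactly the non-real vertices, and all their neighbours are real.

\begin{lemma}\label{l:blocks}
In the link of a real vertex of $B_e$:
\begin{enumerate}
\item $\angle(a^+,a^-)=\angle(b^+,b^-)=6$;
\item $\angle(a^\epsilon,b^\delta)\geqslant w(e)$ for all signs $\epsilon,\delta$;
\item if $e$ is not mixed, then $\angle(a^+,b^+)=\angle(a^-,b^-)=4$.
\end{enumerate}
If $w(e)\leqslant3$, then all embedded cycles in all vertex links have length $12$. In this case $B_e$ is a CAT(0) simplicial complex in which lines are convex.
\end{lemma}

\begin{proof}
For $w(e)=4$ this is Theorem~\ref{t:HO}. Otherwise the three segments of a meridian have lengths $2,2,2$ if $e$ is not mixed, and $2,3,1$ or $1,3,2$ if it is. So every meridian has length $6$. The points $a_i^+,a_i^-$ lie on different meridians and $\angle(x^+,a_i^+)=\angle(x^-,a_i^-)$, which gives (1). The distances from $x^+$ to $a^+,b^+,a^-,b^-$ are $2,2,4,4$ in the unmixed case and $2,1,4,5$ in the mixed case. The points $a^+,b^+$ lie on different meridians, and so do $a^-,b^-$. This gives (2) and (3).

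The link of an apex is a cycle of three edges of length $4$ if $e$ is black. If $e$ is mixed, it consists of $m$ arcs of length $2+4$ with common ends. Hence $B_e$ is CAT(0). Edges are geodesics, so there are no loops or multiple edges, and two triangles with the same boundary would give a short cycle in a link. Thus $B_e$ is simplicial. Lines are local geodesics by (1), hence convex.
\end{proof}

\section{The complexes for balanced Artin groups}\label{s:complex}

Assume now that the colouring satisfies the weight condition. Attach a copy of $B_e$ to the Cayley graph of $A_\Gamma$ along each residue $gA_e$, and call the result $Y$. Lines are full in every block, so $Y$ is simplicial by Theorem~\ref{t:parabolic}. It is simply connected, because the blocks are simply connected, are attached along connected subgraphs, and contain all the relator loops. The group $A_\Gamma$ acts on $Y$ geometrically.

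\begin{lemma}\label{l:cycles}
Let $\Lambda$ be the link in $Y$ of a real vertex. An embedded cycle in $\Lambda$ of angular length less than $12$ lies in the link of a single block of weight $4$.
\end{lemma}

\begin{proof}
The links $\Lambda_e$ of the blocks meet only in the points $s^\pm$. By Lemma~\ref{l:blocks} it suffices to show that an embedded cycle contained in no $\Lambda_e$ has length at least $12$. Split it into $k\geqslant2$ arcs, each lying in one $\Lambda_e$, with consecutive arcs in different ones. An arc either joins $s^+$ to $s^-$, and then has length at least $6$, or joins points with different names, and then has length at least $w(e)\geqslant2$.

Two arcs of the first kind already have total length at least $12$. If there is exactly one, the other arcs trace a non-trivial walk in $\Gamma$ from $s$ to $s$ without backtracking. There are at least three of them, and the total is at least $6+3\cdot2$.

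If there is none, the arcs trace a closed walk in $\Gamma$ that is cyclically without backtracking. For $k\leqslant4$ it is a triangle or a square, and the weight condition applies. For $k\geqslant6$ the bound is immediate. Let $k=5$. The number of mixed edges in the walk is even, and if it is positive the total is at least $2\cdot3+3\cdot2$. If it is zero, note that since $k$ is odd some arc joins two points of the same sign. By Lemma~\ref{l:blocks}(3) the total is at least $4+4\cdot2$.
\end{proof}

For a long edge $f$, let $K_f$ be the set of apexes of the triangles of $Y$ containing $f$. It is finite and has at least two elements.

\begin{lemma}\label{l:apex}
Two distinct apexes belong to $K_f$ for at most one $f$.
\end{lemma}

\begin{proof}
Let $p,p'\in K_f$. The segments from $p$ and from $p'$ to the midpoint of $f$ are perpendicular to $f$. If $p,p'$ lie in one block, the two segments form a local geodesic, hence the unique geodesic from $p$ to $p'$ in that block. This determines $f$. Otherwise $f$ lies on the line shared by the two blocks. Its midpoint is then the point of this line nearest to $p$ in the block of $p$, which again determines $f$.
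\end{proof}

\begin{definition}[Constructing $X$ from $Y$]
For each long edge $f=uv$, remove the interiors of $f$ and of the triangles containing it, and add the two simplices $\{u\}\cup K_f$ and $\{v\}\cup K_f$. Let $X$ be the resulting simplicial complex.
\end{definition}

By Lemma~\ref{l:apex}, each new simplex comes from only one $f$. For each $f$ we have replaced one contractible subcomplex by another, attached along the same complete bipartite graph on $\{u,v\}$ and $K_f$. So $X$ is homotopy equivalent to $Y$, and it is connected and simply connected. The action of $A_\Gamma$ on $X$ is geometric.

\begin{lemma}\label{l:links}
Every vertex link in $X$ is $6$-large.
\end{lemma}

\begin{proof}
Links of non-real vertices in blocks of weight $4$ have not changed.

Let $p$ be an apex. Bisect the edges of length $4$ in its link in $Y$. By Lemma~\ref{l:blocks} the resulting graph has girth $6$. By Lemma~\ref{l:apex}, the link of $p$ in $X$ is obtained from it by replacing each bisecting vertex by the simplex $K_f\setminus\{p\}$, joined to the same two neighbours. This complex is flag. A cycle of length at least $4$ without diagonals meets each of these simplices at most once, so it has length at least $6$.

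Now consider a real vertex, with link $\Lambda$ in $Y$ and $\Lambda'$ in $X$. In $\Lambda$, the direction of a long edge $f$ is joined exactly to the points of $K_f$, by edges of length $1$. In $\Lambda'$ this direction is deleted and $K_f$ spans a simplex. Call these simplices, and the links of blocks of weight $4$, \emph{pieces}. Each piece is $6$-large, and each edge of $\Lambda'$ lies in at most one piece.

Let $\omega$ be an embedded cycle in $\Lambda'$ with $3$, $4$ or $5$ edges and no diagonal. If two of its edges lie in one $K_f$, it is a triangle in $K_f$. Otherwise replace each edge lying in some $K_f$ by the path through the direction of $f$. We get an embedded cycle in $\Lambda$ of angular length at most $10$. By Lemma~\ref{l:cycles} it lies in the link of a block of weight $4$, and so it equals $\omega$. In both cases $\omega$ lies in a piece, and therefore has three edges. It also follows that all edges of a complete subgraph with at least three vertices lie in one piece. Hence $\Lambda'$ is flag.
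\end{proof}

We have proved the first part of the Main Theorem.

\begin{theorem}\label{t:systolic}
If $\Gamma$ is balanced, then $A_\Gamma$ acts geometrically on the systolic complex $X$.
\end{theorem}

\section{An obstruction to systolicity}\label{s:obstruction}

In this section $G$ is any group acting geometrically on a systolic complex $X$. Distances are measured in the $1$-skeleton. A \emph{flat} is an isometrically embedded copy of the equilaterally triangulated plane.

\begin{theorem}\label{t:flats}\
\begin{enumerate}
\item \cite{Els1} $G$ does not contain $\Z^3$, and each subgroup isomorphic to $\Z^2$ preserves a flat.
\item \cite[Propositions 3.3 and 3.4]{Els2} For $c\in G$ of infinite order, the subcomplex $\Min(c)$ spanned by the vertices of least displacement is isometrically embedded.
\item \cite[Theorem B]{OPt} The centralizer of such a $c$ is commensurable with $F_n\times\Z$ for some $n\geqslant0$.
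\end{enumerate}
\end{theorem}

Call $c$ \emph{singular} if it has infinite order and its centralizer $C$ contains a non-abelian free group. Fix such a $c$. By (3), $Q=C/\langle c\rangle$ has a finitely generated non-abelian free subgroup of finite index. The action of $C$ on $\Min(c)$ is cocompact: if $gx\in\Min(c)$ with $x$ in a fixed finite set of vertices, there are finitely many possibilities for $g^{-1}cg$, hence for $Cg$. Fix a vertex $x_0\in\Min(c)$, and write $|g|$ for the distance from $x_0$ to $gx_0$.

A \emph{partner} of $c$ is an element $u\in C$ whose image in $Q$ has infinite order. The group $\langle u,c\rangle\cong\Z^2$ acts on an invariant flat by translations, with vectors $\vec u,\vec c$. Distances between vertices of the flat are given by the norm
\[
\|\cdot\|=\tfrac12\bigl(|\ell_1|+|\ell_2|+|\ell_3|\bigr),\qquad \ell_1+\ell_2+\ell_3=0,
\]
where the linear forms $\ell_i$ vanish on the three edge directions. Put
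\[
\phi_u(t)=\|\vec u+t\vec c\,\|=\lim_{k\to\infty}\tfrac1k\,|u^kc^{\lfloor kt\rfloor}|.
\]
This function depends only on the pair $(u,c)$ up to conjugacy. It is convex and piecewise linear, with at most three breakpoints. Its set of slopes, divided by $\|\vec c\,\|$, has the form
\[
\Sigma_u=\{-1,\ \theta-1,\ \theta,\ 1\},\qquad 0\leqslant\theta\leqslant1.
\]
Indeed, the slope jumps by $|\ell_i(\vec c\,)|$ on crossing $\ker\ell_i$, and when there are three jumps the middle one is the sum of the other two. Moreover, $\theta\in\{0,1\}$ if and only if $\vec c$ is parallel to an edge, and $\theta=\frac12$ if and only if $\vec c$ is perpendicular to an edge.

\begin{lemma}\label{l:convolution}
Let $u,v\in C$ freely generate a free group, and let $g_n=u^nv^n$. Then for each $t\in\R$,
\[
\lim_{n\to\infty}\tfrac1n\phi_{g_n}(nt)=\psi(t),\qquad\text{where }\ \psi(t)=\inf_{s\in\R}\bigl(\phi_u(s)+\phi_v(t-s)\bigr).
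\]
\end{lemma}

\begin{proof}
The group $\langle u,v\rangle$ has trivial centre, so it embeds in $Q$. As $Q$ is virtually free, the embedding is quasi-isometric. Let $h=h_1h_2$ be a reduced word in $u,v$, and let $j\in\Z$. Join $x_0$ to $hc^jx_0$ by a geodesic in $\Min(c)$. It gives a sequence in $Q$ from $1$ to $h$ with uniformly bounded jumps. Since $Q$ is quasi-isometric to a tree, this sequence passes uniformly near $h_1$. So the geodesic passes uniformly near $h_1c^ix_0$ for some $i$, and
\[
|hc^j|=\min_{i\in\Z}\bigl(|h_1c^i|+|h_2c^{j-i}|\bigr)+O(1).
\]
Here and below the implied constants are independent of $h,i,j,k,n$.

Apply this between each two consecutive syllables of $g_n^k$. We have $|u^nc^i|=n\phi_u(i/n)+O(1)$, and likewise for $v$. As $\phi_u$ and $\phi_v$ are convex and Lipschitz, we obtain
\[
|g_n^kc^j|=kn\,\psi\bigl(j/(kn)\bigr)+O(k).
\]
Take $j=\lfloor knt\rfloor$, divide by $k$, and let $k\to\infty$. This gives $\phi_{g_n}(nt)=n\psi(t)+O(1)$.
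\end{proof}

\begin{lemma}\label{l:type}
Either $\vec c$ is parallel to an edge for every partner of $c$, or it is perpendicular to an edge for every partner.
\end{lemma}

\begin{proof}
Let $u,v$ be partners. The sets $\Sigma_u,\Sigma_v$ do not change when we pass to positive powers or conjugate $v$ in $C$. We may therefore assume that $u,v$ map to non-commuting elements of a free subgroup of $Q$. Then they freely generate a free group. By Lemma~\ref{l:convolution}, $\psi$ is a limit of piecewise linear functions with at most three breakpoints, so it has at most four slopes. Its epigraph is the Minkowski sum of those of $\phi_u$ and $\phi_v$, so all their slopes are slopes of $\psi$. Thus $|\Sigma_u\cup\Sigma_v|\leqslant4$ for any two partners.

Since $\Sigma_{u^{-1}}=-\Sigma_u$, this forces $\Sigma_u=\{0,\pm1\}$ or $\Sigma_u=\{\pm\frac12,\pm1\}$. The union of these two sets has five elements, so only one of them occurs.
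\end{proof}

We call $c$ \emph{white} in the first case and \emph{black} in the second. Conjugate singular elements have the same colour.

\begin{lemma}\label{l:opposite}
Let $F\times F'\leqslant G$, with $F$ and $F'$ non-abelian free groups. Any non-trivial $a\in F$ and $c\in F'$ have different colours.
\end{lemma}

\begin{proof}
For non-trivial $g\in F$, identify the flat of $\langle g,c\rangle$ with the Euclidean plane $\R^2$ so that $\vec c$ points upwards and $\vec g$ has positive first coordinate. By Lemma~\ref{l:type}, the norm $\|\cdot\|$ on $\R^2$ is independent of $g$ and invariant under both coordinate reflections. The vector $\vec c$ is independent of $g$ too.

A vector $z$ in the closed right half-plane is determined by the function $t\mapsto\|z+t\vec c\,\|$, through its first and last breakpoints. For $u,v\in F$, the function $\psi$ of Lemma~\ref{l:convolution} is the one belonging to $\vec u+\vec v$. This follows from the triangle inequality, in which equality holds when $\vec u+s\vec c$ and $\vec v+(t-s)\vec c$ are parallel. Hence $\vec g_n/n\to\vec u+\vec v$.

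Write $\vec a=(\xi,\eta)$. Choose a conjugate $b$ of $a^{-1}$ in $F$ that does not commute with $a$. Then $\vec b=(\xi,-\eta)$. For $u=a^p$ and $v=b$, with $p\geqslant1$, we get
\[
\vec g_n/n\longrightarrow\bigl((p+1)\xi,\ (p-1)\eta\bigr).
\]
Each $g_n$ is singular and has $c$ as a partner. So by Lemma~\ref{l:type} the angle between $\vec g_n$ and $\vec c$ is a multiple of $\pi/6$. As $p$ varies, the limits therefore lie on finitely many rays, which forces $\eta=0$. Thus $\vec a\perp\vec c$, and exactly one of these vectors is parallel to an edge.
\end{proof}

\begin{theorem}\label{t:obstruction}
If $A_\Gamma$ is systolic, then no triangle has two or more labels $2$, and $\Gamma$ has a colouring in which every square with four labels $2$ has four mixed edges. If moreover all edges on triangles and squares are labelled $2$, then $\Gamma$ is balanced.
\end{theorem}

\begin{proof}
Each $A_e$ contains $\Z^2$, so a triangle with two labels $2$ would give $\Z^3$. Consequently a square with four labels $2$ has no diagonal, and it generates $F_2\times F_2$ by Theorem~\ref{t:parabolic}. Give each singular generator its colour, and make the other generators white. The ends of an edge with an odd label are conjugate, so this is a colouring. By Lemma~\ref{l:opposite} the edges of these squares are mixed. Under the additional hypothesis there are no triangles, and each square has weight $12$.
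\end{proof}

\section{Geodesics in $2$-generated groups}\label{s:dihedral}

We return to the Cayley graph. The \emph{interval} $I(x,y)$ is the set of vertices on geodesics from $x$ to $y$, ordered by $u\leqslant v$ if $u\in I(x,v)$. An \emph{exit} of $v$ towards $y$ is a neighbour of $v$ nearer to $y$. Its name is the name of the connecting edge. Oriented edges $(x,x')$ and $(y,y')$ are \emph{parallel} if $d(x,y)<d(x',y)$ and $d(x',y')<d(x,y')$. This is Djokovi\'c's relation, and it is equivalent to
\[
d(x,y)=d(x',y')=d(x,y')-1=d(x',y)-1 .
\]

In this section $\Gamma$ is a single edge $ab$ with label $m\geqslant3$. A word is \emph{alternating} if its letters have the same sign and consecutive letters have different names. Let $\Delta$ be the element represented by the positive alternating words of length $m$. Conjugation by $\Delta$ permutes $\{a,b\}$, and we denote it by a bar. Let $p(w)$ and $n(w)$ be the greatest lengths, not exceeding $m$, of a positive and of a negative alternating subword of $w$. Put $\mu(w)=p(w)+n(w)$. The word $w$ has at least $\mu(w)$ syllables if it is freely reduced. Adding a letter at either end raises $\mu$ by at most one.

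\begin{theorem}[{\cite[Proposition 4.3]{MM}}]\label{t:MM}
A freely reduced word $w$ is geodesic if and only if $\mu(w)\leqslant m$. If $\mu(w)<m$, it is the only geodesic word for its element.
\end{theorem}

The next three lemmas are variations on the analysis of critical words in \cite{HR12}.

\begin{lemma}\label{l:two exits}
If $v$ has two exits towards $y$, they have different names, and every geodesic from $v$ to $y$ has at least $m$ syllables. This also holds for $m=2$.
\end{lemma}

\begin{proof}
The case $m=2$ is clear. Let $w$ label a geodesic from $v$ to $y$, and let $vs$ be an exit not on it. Then $s^{-1}w$ is freely reduced and not geodesic, so $\mu(s^{-1}w)>\mu(w)=m$. Repeating the first letter of $w$ does not change $\mu$, so this letter is neither $s$ nor $s^{-1}$.
\end{proof}

\begin{lemma}\label{l:join}
If $1$ has two exits towards $h$, they have a join in $I(1,h)$. Call $h$ a \emph{polygon} if this join is $h$. The geodesic words for polygons form a regular language, and any two geodesics from $1$ to a polygon are close.
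\end{lemma}

\begin{proof}
Up to symmetry, the exits are $a,b$ or $a,b^{-1}$.

\emph{Case 1: the exits are $a,b$.} Let $q$ be a common upper bound, and let $w$ be a geodesic word for $q$ beginning with $a$. As $b^{-1}w$ is not geodesic, $n(w)=0$ and $p(w)=m$. So $q$ is $\Delta$ times a positive word, and $\Delta\leqslant q$. Thus the join is $\Delta$, which is the only polygon in this case.

\emph{Case 2: the exits are $a,b^{-1}$.} All geodesic words for $h$ have the same length and exponent sum, so all contain letters of both signs. Split one into maximal alternating subwords $w_1\cdots w_r$, called runs. Each has length less than $m$. Let $N$ be the set of indices of the negative runs, and let $k=|N|$. Write each negative run as a positive alternating word of length $m-|w_i|$ times $\Delta^{-1}$, and move the powers of $\Delta$ to the right. We get
\[
h=x_1\cdots x_r\Delta^{-k},\qquad w_1\cdots w_i=x_1\cdots x_i\Delta^{-|N\cap[1,i]|},
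\]
where the $x_i$ are positive alternating words with $0<|x_i|<m$. Consecutive runs meet in equal names if their signs agree, and in different names otherwise. Therefore the last letter of $x_i$ is the first letter of $x_{i+1}$. So this is the Garside normal form of $h$, and $k,x_1,\dots,x_r$ depend only on $h$.

Conversely, every $k$-element set $N\subseteq[1,r]$ gives a word for $h$, of length
\[
\sum_{i\notin N}|x_i|+\sum_{i\in N}(m-|x_i|).
\]
Its first letter is negative exactly when $1\in N$, and both possibilities occur among geodesics. Put $E=\{i:|x_i|=|x_1|\}$. It follows that the geodesics correspond to the sets $N$ consisting of all $i$ with $|x_i|>|x_1|$ together with any $l$ elements of $E$, for a fixed $l$ with $0<l<|E|$.

Let $j$ be the second smallest element of $E$. All geodesics whose set $N$ contains exactly one of $1,j$ reach the same vertex $z$ after $j$ runs. So $z$ is an upper bound of the two exits, and it is determined by $x_1,\dots,x_j$.

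Let $q$ be any upper bound in $I(1,h)$. It is represented by a prefix $w_1\cdots w_{i-1}w_i'$ of a geodesic word for $h$, with $i\geqslant2$. Its normal form has factors $x_1,\dots,x_{i-1},x_i'$. If $w_i'\neq w_i$, then $|x_i'|<|x_i|\leqslant|x_1|$ when $i\notin N$, and $|x_i'|>|x_i|\geqslant|x_1|$ when $i\in N$. Hence the set $E$ for $q$ is an initial part of the set $E$ for $h$, and the construction applied to $q$ yields the same $z$. So $z\leqslant q$, and $z$ is the join.

Finally, $z=h$ if and only if $E=\{1,r\}$. The corresponding words are the freely reduced words in which the first and last runs have opposite signs and total length $m$, and every other run is shorter than the end run of the same sign. This is a regular condition. Such an $h$ has two geodesics, whose vertices after $i$ runs differ by $\Delta^{\pm1}$ for $0<i<r$. So they are close.
\end{proof}

\begin{lemma}\label{l:parallel}
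Let $(x,x')$ and $(y,y')$ be distinct parallel edges. There is a unique geodesic from $x$ to $y$, and it uses both names. Its first name differs from that of $(x,x')$, and its last name differs from that of $(y,y')$. The same holds for the geodesic from $x'$ to $y'$, and the two geodesics are close.
\end{lemma}

\begin{proof}
Write $x'=xs$ and $y'=yt$, and let $w$ label a geodesic from $x$ to $y$. The words $s^{-1}w$ and $wt$ are geodesic, while $W=s^{-1}wt$ is freely reduced and not geodesic. So $\mu(W)=m+1$, and deleting either end letter lowers $\mu$. It follows that $W=U\xi V$, where $U,V$ are non-empty alternating words of opposite signs whose lengths are $p(W)$ and $n(W)$ in some order. It also follows that $\mu(w)=m-1\geqslant2$. Thus $w$ is the unique geodesic word and uses both names. The claims on the first and last names follow from Lemma~\ref{l:two exits}, applied at $x$ towards $y'$ and at $y$ towards $x'$. The situation is symmetric in the primed and unprimed vertices.

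Suppose that $U$ is positive, the other case being symmetric. Write $U=U'\Delta$ and $V=\Delta^{-1}V'$, with $U',V'$ alternating of lengths $m-|U|$ and $m-|V|$. The word $U'\bar\xi V'$ represents the same element as $W$ and has length $|w|$, so it labels the geodesic from $x'$ to $y'$. Corresponding vertices along $\xi$ and $\bar\xi$ differ by $\Delta$, which gives closeness.
\end{proof}

\section{Geodesics in Artin groups of sufficiently large type}\label{s:geodesics}

From now on $A_\Gamma$ is of sufficiently large type. A \emph{move} on a geodesic word replaces a subword using only two names by another geodesic word for the same element.

\begin{theorem}[{\cite{HR13}; see \cite[Theorem 1.1]{BCHMR}}]\label{t:moves}
Any two geodesic words for an element of $A_\Gamma$ are connected by a sequence of moves.
\end{theorem}

The proof of the next proposition follows the pattern of Garside's lemma for positive braids. Related statements appear in \cite{Che} and, for large type, in \cite{CHR}.

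\begin{prop}\label{p:gates}
Fix a vertex $y$.
\begin{enumerate}
\item The names of the exits of a vertex towards $y$ are distinct and pairwise adjacent in $\Gamma$. If there are at least three, they pairwise commute.
\item Every residue $R$ contains a vertex $q$, the \emph{gate} of $y$, such that $d(u,y)=d(u,q)+d(q,y)$ for all $u\in R$.
\end{enumerate}
\end{prop}

\begin{proof}
The \emph{height} of a vertex is its distance to $y$, and a path is \emph{descending} if the height decreases along it. Two exits $u,u'$ of $v$ are \emph{linked} if some residue containing $v,u,u'$ meets $I(u,y)\cap I(u',y)$. By Lemma~\ref{l:two exits}, their names are then different, so they determine this residue. We prove by induction on $n$ that any two exits of a vertex of height $n$ are linked. Assume this for heights less than $n$. We record two consequences.

(i) \emph{If $u\in R$ has height less than $n$, all maximal descending paths in $R$ from $u$ end at the same vertex $q_R(u)$.} This follows by induction on the height, since by convexity two exits in $R$ can be continued by descending paths in $R$ to a common vertex.

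(ii) \emph{Let $v$ have height at most $n$ and linked exits $u,u'$ with names $a,b$. Descend from $v$ through $u$ along $a$-edges as far as possible. The vertex reached has an exit with name $b$. If $m_{ab}\geqslant3$ and we continue descending along $b$-edges as far as possible, the vertex reached has an exit with name $a$.} Indeed, let $R=vA_{\{a,b\}}$. Both $u$ and $u'$ are exits towards $q_R(u)$. By (i) and Lemma~\ref{l:two exits}, every maximal descending path in $R$ from $v$ through $u$ has at least $m_{ab}$ syllables.

Let $v$ have height $n$. A move changing the first edge of a geodesic from $v$ to $y$ shows that the two exits involved are linked. So by Theorem~\ref{t:moves}, any two exits are connected by a chain of links. It remains to take distinct exits $u_1,u_2,u_3$, with $u_2$ linked to both others, and show that $u_1,u_3$ are linked. Let their names be $a,b,c$.

If $a=c$, both links lie in one residue $R$, and $u_1,u_3$ are exits towards $q_R(u_2)$. This contradicts Lemma~\ref{l:two exits}. So $a,b,c$ are distinct. Descend from $v_0=v$ through $u_2$ along $b$-edges as far as possible, to $v_1$. By (ii), $v_1$ has exits with names $a$ and $c$. They are linked by induction, so $a,b,c$ span a triangle.

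Suppose its labels are at least $3$. Let $s_1,s_2,s_3,\dots$ be the periodic sequence $b,a,c,\dots$. Define $v_k$ by descending from $v_{k-1}$ along $s_k$-edges as far as possible. We claim that $v_k$ has linked exits with names $s_{k+1},s_{k+2}$. This holds for $k=0,1$. If it holds for $k-1$ and $k$, then (ii) at $v_k$ gives $v_{k+1}$ an exit with name $s_{k+2}$, and (ii) at $v_{k-1}$ gives it one with name $s_k=s_{k+3}$. They are linked by induction. We obtain an infinite descending path, which is impossible.

Hence all three labels are $2$. Write $u_i=vt_i$. Since the residues involved are copies of $\Z^2$, both $vt_2t_1$ and $vt_2t_3$ are exits of $u_2$. They are linked, so $vt_2t_1t_3$ has height $n-3$. Its neighbour $vt_1t_3$ then has height $n-2$, and it links $u_1$ to $u_3$.

This completes the induction and proves (1). Now (i) holds at all heights. The vertex $q_R(u)$ is the same for adjacent $u\in R$, so it is independent of $u$. This proves (2).
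\end{proof}

\begin{lemma}\label{l:lattice}
Every interval $I(x,y)$ is a lattice. The join of two exits of a vertex $v\in I(x,y)$ lies in the residue containing these three vertices.
\end{lemma}

\begin{proof}
A finite poset with least and greatest elements is a lattice if any two elements covering a common element have a join \cite[Lemma 2.1]{BEZ}. So let $u,u'$ be exits of $v$. Let $R$ be the residue containing them and $v$, and let $q$ be the gate of $y$ in $R$. Then $I(v,y)\cap R=I(v,q)$. In this interval $u,u'$ have a join $z$, by Lemma~\ref{l:join} if $R$ is large and obviously otherwise. Let $z'$ be any upper bound of $u,u'$ in $I(x,y)$, and let $q'$ be its gate in $R$. Then $u,u'\leqslant q'\leqslant z'$ and $q'\in I(v,q)$. Hence $z\leqslant z'$.
\end{proof}

\begin{lemma}\label{l:ladder}
Let $(x,x')$ and $(y,y')$ be parallel edges. There are edges $(x_i,x_i')=(x_i,x_it_i)$, $0\leqslant i\leqslant k$, beginning with $(x,x')$ and ending with $(y,y')$, with the following properties. Every geodesic from $x$ to $y$ visits $x_0,\dots,x_k$ in order, and every geodesic from $x'$ to $y'$ visits $x_0',\dots,x_k'$ in order. For each $i\geqslant1$, one of the following holds.
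\begin{enumerate}
\item[(a)] $t_{i-1}=t_i$, and $x_{i-1}^{-1}x_i\in A_T$, where $T$ is the set of generators joined to the name of $t_i$ by an edge labelled $2$.
\item[(b)] $(x_{i-1},x_{i-1}')$ and $(x_i,x_i')$ are distinct parallel edges of a large residue.
\end{enumerate}
\end{lemma}

In case (a), by Theorem~\ref{t:parabolic}, right multiplication by $t_i$ is a label-preserving isomorphism from $I(x_{i-1},x_i)$ to $I(x_{i-1}',x_i')$.

\begin{proof}
If $x=y$, then $x'=y'$ and we take $k=0$. Otherwise let $u$ be an exit of $x$ towards $y$. Then $u$ and $x'$ are distinct exits towards $y'$, so $x,x',u$ lie in a residue $R$. Let $q,q'$ be the gates of $y,y'$ in $R$. Then $d(x,q)<d(x',q)$ and $d(x',q')<d(x,q')$, so $q\neq q'$. Also
\[
2d(q,q')=\bigl(d(y,q')-d(y,q)\bigr)+\bigl(d(y',q)-d(y',q')\bigr)\leqslant2 .
\]
So $(q,q')$ is an edge parallel to both given edges, with $q\in I(x,y)\setminus\{x\}$ and $q'\in I(x',y')$. Repeat with $(q,q')$ in place of $(x,x')$ until $(y,y')$ is reached. Consecutive residues are different, since $q$ has no exit towards $y$ in $R$. A step in a large residue satisfies (b), and any other step satisfies (a). We merge consecutive steps of type (a).

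Consider the words $w_1\cdots w_k$, where $w_i$ is any geodesic word for $x_{i-1}^{-1}x_i$. They are geodesic. By Theorem~\ref{t:moves} it suffices to show that this set is closed under moves. This is clear for moves inside one $w_i$. So let $W$ be a subword using two names that contains the last letter of $w_i$ and the first letter of $w_{i+1}$. Let $r,r'$ be the names of these letters, and let $t$ be the name of $t_i$. Then $r$ and $r'$ are neighbours of $t$ in $\Gamma$; in type (b) this uses Lemma~\ref{l:parallel}.

If one step has type (a), the other has type (b), and exactly one of $m_{rt},m_{r't}$ equals $2$. So $r,r'$ are distinct and, as $A_\Gamma$ is of sufficiently large type, not adjacent. Then $W$ is a reduced word in a free standard subgroup. If both steps have type (b), then $r\neq r'$ because the residues differ, and $r,r'$ are not joined by an edge labelled $2$. Both $w_i$ and $w_{i+1}$ use the name $t$, so $W$ has only two syllables. In either case $W$ is the only geodesic word for its element, by Theorems~\ref{t:parabolic} and \ref{t:MM}, and no move applies to it. The argument for the primed vertices is identical.
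\end{proof}

\section{The biautomatic structure}\label{s:biaut}

\begin{definition}
For $v\neq g$, let $P_g(v)$ be the join in $I(v,g)$ of all exits of $v$ towards $g$. Put $P_g(g)=g$. A geodesic from $x$ to $g$ is \emph{normal} if it visits all the vertices $P_g^n(x)$, $n\geqslant0$. Let $\mathcal L$ be the set of labels of normal geodesics.
\end{definition}

Normal geodesics exist between any two vertices, and they are permuted by $A_\Gamma$. If $v\in I(x,g)$, the join defining $P_g(v)$ may equally be taken in $I(x,g)$.

\begin{lemma}\label{l:steps}
The element $v^{-1}P_g(v)$ either has length at most $|S|$ or is a polygon in some $A_e$. In particular, any two geodesics from $v$ to $P_g(v)$ are close, and so are any two normal geodesics with the same ends.
\end{lemma}

\begin{proof}
Let the exits be $vt_1,\dots,vt_k$, so $k\leqslant|S|$. Suppose that the $t_i$ pairwise commute. Using gates in copies of $\Z^2$, we see that $vt_1t_j$ is an exit of $vt_1$ for each $j>1$. By induction $vt_1\cdots t_k$ is an upper bound for all the exits, so $d(v,P_g(v))\leqslant k$. Otherwise, by Proposition~\ref{p:gates}, there are exactly two exits and they lie in a large residue. Apply Lemmas~\ref{l:lattice} and \ref{l:join}.
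\end{proof}

\begin{lemma}\label{l:regular}
The language $\mathcal L$ is regular.
\end{lemma}

\begin{proof}
The language $\mathcal G$ of all geodesic words is regular \cite{HR13}. For $w\in\mathcal G$, let $\mathrm{In}(w)$ be the set of letters $s$ with $s^{-1}w\notin\mathcal G$. These are the exits of $1$ towards $w$. Each level set of $\mathrm{In}$ is regular.

Call a non-empty geodesic word $w$ a \emph{step} if $P_w(1)=w$. By Lemmas~\ref{l:steps} and \ref{l:join}, the steps form a regular language. A word lies in $\mathcal L$ exactly when it is geodesic and is a product of steps $w_1\cdots w_k$ with $\mathrm{In}(w_i)=\mathrm{In}(w_i\cdots w_k)$ for every $i$. Insert a marker after each step. Among marked geodesic products of steps, those for which the last condition fails at some $i$ form a regular language. Taking the complement and erasing the markers preserves regularity.
\end{proof}

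The following monotonicity property is the main point.

\begin{lemma}\label{l:monotone}
Let $v\in I(x,g)$. If $v=g$, or if $v$ has at least two exits towards $g$, then $P_g(x)\leqslant P_g(v)$ in $I(x,g)$.
\end{lemma}

\begin{proof}
We may assume $v\neq g$. Suppose that some exit $x'$ of $x$ is not below $P_g(v)$. A geodesic from $P_g(v)$ to $g$ then contains an edge $(y,y')$ with $x'\not\leqslant y$ and $x'\leqslant y'$. This edge is parallel to $(x,x')$, so Lemma~\ref{l:ladder} applies.

The vertex $v$ and all its exits are below $P_g(v)$, so they lie in $I(x,y)$, and hence in a single interval $I(x_{i-1},x_i)$. In type (b) such an interval is a chain, by Lemma~\ref{l:parallel}. So the type is (a). Then $vt_i\in I(x',y')$ and $d(x,vt_i)=d(x,v)+1$. Thus $vt_i$ is an exit of $v$ towards $g$, and $x'\leqslant vt_i\leqslant P_g(v)$. This is a contradiction.
\end{proof}

\begin{lemma}\label{l:start}
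If $x,x'$ are adjacent, then normal geodesics from $x$ to $g$ and from $x'$ to $g$ are close.
\end{lemma}

\begin{proof}
We may assume that $x'$ is an exit of $x$, and we work in $I(x,g)$. Starting from a vertex $v$, follow the unique exit for as long as there is exactly one. Let $\hat v$ be the vertex reached, and put $M(v)=P_g(\hat v)$. All geodesics from $v$ to $g$ begin with this path to $\hat v$. Therefore $M(v)$ is an iterate of $P_g$ at $v$, and by Lemma~\ref{l:steps} any two geodesics from $v$ to $M(v)$ are close.

If $u\leqslant v$, then $\hat u\leqslant\hat v$, so $M(u)\leqslant M(v)$ by Lemma~\ref{l:monotone}. Since $x\leqslant x'\leqslant M(x)$, we get
\[
x\leqslant x'\leqslant M(x)\leqslant M(x')\leqslant M^2(x)\leqslant M^2(x')\leqslant\cdots .
\]
Take a geodesic $\gamma$ from $x$ to $g$ through this chain. A normal geodesic from $x$ meets $\gamma$ at every $M^n(x)$, so it is close to $\gamma$. A normal geodesic from $x'$ meets $\gamma$ at every $M^n(x')$, so it is close to $\gamma$ as well.
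\end{proof}

\begin{lemma}\label{l:end}
If $g,g'$ are adjacent, then normal geodesics from $x$ to $g$ and from $x$ to $g'$ are close.
\end{lemma}

\begin{proof}
We may assume $g\in I(x,g')$. If a vertex $v\in I(x,g)$ has the same exits towards $g$ and towards $g'$, then $P_g(v)=P_{g'}(v)$. Let $v$ be the first of the vertices $P_g^n(x)$ that has an exit $v'$ towards $g'$ which is not an exit towards $g$. It exists, since $g$ has this property. Both normal geodesics visit $v$, and up to $v$ they are close by Lemma~\ref{l:steps}. By Lemma~\ref{l:start}, it remains to compare a normal geodesic from $v$ to $g$ with one from $v'$ to $g'$.

The edges $(v,v')$ and $(g,g')$ are parallel. Let $x_i,x_i'$ be given by Lemma~\ref{l:ladder}. Each $x_i$ is comparable with all of $I(v,g)$, so $P_g(u)=P_{x_i}(u)$ for $u<x_i$. Hence a concatenation of normal geodesics from $x_{i-1}$ to $x_i$ is normal, and the same holds for the primed vertices. In type (a) we use the same word on both sides, and the two paths stay at distance $1$. In type (b) the two paths are close by Lemma~\ref{l:parallel}. This gives one pair of close normal geodesics, which suffices by Lemma~\ref{l:steps}.
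\end{proof}

Lemmas~\ref{l:steps}, \ref{l:regular}, \ref{l:start} and \ref{l:end} give the last part of the Main Theorem.

\begin{theorem}\label{t:biaut}
If $A_\Gamma$ is of sufficiently large type, then the geodesic language $\mathcal L$ is a biautomatic structure on $A_\Gamma$.
\end{theorem}

\begin{thebibliography}{BCHMR}

\bibitem[BEZ]{BEZ} A. Bj\"orner, P. Edelman and G. Ziegler, \emph{Hyperplane arrangements with a lattice of regions}, Discrete Comput. Geom. 5 (1990).

\bibitem[BCHMR]{BCHMR} R. Blasco-Garc\'ia, M. Cumplido, D. Holt, R. Morris-Wright and S. Rees, \emph{Rewriting in Artin groups without $A_3$ or $B_3$ subdiagrams}, arXiv:2412.12195.

\bibitem[BM]{BM} T. Brady and J. McCammond, \emph{Three-generator Artin groups of large type are biautomatic}, J. Pure Appl. Algebra 151 (2000).

\bibitem[CP]{CP} R. Charney and L. Paris, \emph{Convexity of parabolic subgroups in Artin groups}, Bull. Lond. Math. Soc. 46 (2014).

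\bibitem[Che]{Che} A. Chermak, \emph{Locally non-spherical Artin groups}, J. Algebra 200 (1998).

\bibitem[CHR]{CHR} L. Ciobanu, D. Holt and S. Rees, \emph{Rapid decay and Baum--Connes for large type Artin groups}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem[Els1]{Els1} T. Elsner, \emph{Flats and the flat torus theorem in systolic spaces}, Geom. Topol. 13 (2009).

\bibitem[Els2]{Els2} T. Elsner, \emph{Isometries of systolic spaces}, Fund. Math. 204 (2009).

\bibitem[EP]{EP} T. Elsner and P. Przytycki, \emph{Square complexes and simplicial nonpositive curvature}, Proc. Amer. Math. Soc. 141 (2013).

\bibitem[GS]{GS} S. Gersten and H. Short, \emph{Rational subgroups of biautomatic groups}, Ann. of Math. 134 (1991).

\bibitem[HH]{HH} T. Haettel and J. Huang, \emph{New Garside structures and applications to Artin groups}, Duke Math. J. (2025).

\bibitem[HMP]{HMP} R. G. Hanlon and E. Mart\'inez-Pedroza, \emph{Lifting group actions, equivariant towers and subgroups of non-positively curved groups}, Algebr. Geom. Topol. 14 (2014).

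\bibitem[HR12]{HR12} D. Holt and S. Rees, \emph{Artin groups of large type are shortlex automatic with regular geodesics}, Proc. Lond. Math. Soc. 104 (2012).

\bibitem[HR13]{HR13} D. Holt and S. Rees, \emph{Shortlex automaticity and geodesic regularity in Artin groups}, Groups Complex. Cryptol. 5 (2013).

\bibitem[HR18]{HR18} D. Holt and S. Rees, \emph{Biautomatic structures in systolic Artin groups}, arXiv:1807.02532.

\bibitem[HO19]{HO19} J. Huang and D. Osajda, \emph{Metric systolicity and two-dimensional Artin groups}, Math. Ann. 374 (2019).

\bibitem[HO20]{HO20} J. Huang and D. Osajda, \emph{Large-type Artin groups are systolic}, Proc. Lond. Math. Soc. 120 (2020); arXiv:1706.05473.

\bibitem[HO21]{HO21} J. Huang and D. Osajda, \emph{Helly meets Garside and Artin}, Invent. Math. 225 (2021).

\bibitem[J\'S]{JS} T. Januszkiewicz and J. \'Swi{\c a}tkowski, \emph{Simplicial nonpositive curvature}, Publ. Math. Inst. Hautes \'Etudes Sci. 104 (2006).

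\bibitem[vdL]{vdL} H. van der Lek, \emph{The homotopy type of complex hyperplane complements}, Ph.D. thesis, Nijmegen, 1983.

\bibitem[MM]{MM} J. Mairesse and F. Math\'eus, \emph{Growth series for Artin groups of dihedral type}, Internat. J. Algebra Comput. 16 (2006).

\bibitem[MOP]{MOP} Z. Munro, D. Osajda and P. Przytycki, \emph{$2$-dimensional Coxeter groups are biautomatic}, Proc. Roy. Soc. Edinburgh Sect. A 152 (2022).

\bibitem[NR]{NR} G. Niblo and L. Reeves, \emph{The geometry of cube complexes and the complexity of their fundamental groups}, Topology 37 (1998).

\bibitem[OAI]{OAI} OpenAI, \emph{An Artin group with no geometric CAT(0) action}, preprint, September 2026, github.com/openai/math.

\bibitem[OPt]{OPt} D. Osajda and T. Prytu{\l}a, \emph{Classifying spaces for families of subgroups for systolic groups}, Groups Geom. Dyn. 12 (2018).

\bibitem[OP]{OP25} D. Osajda and P. Przytycki, \emph{Coxeter groups are biautomatic}, Invent. Math. (2025).

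\bibitem[Pei]{Pei} D. Peifer, \emph{Artin groups of extra-large type are biautomatic}, J. Pure Appl. Algebra 110 (1996).

\bibitem[Soe]{Soe} M. Soergel, \emph{Systolic complexes and group presentations}, Groups Geom. Dyn. 17 (2023).

\end{thebibliography}

\end{document}
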